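\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\iid}{Id}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of optimal regularity for fully nonlinear obstacle-type problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Indrei and Minne that $W^{2,n}(B_1)$ solutions of
\[
\begin{cases}
F(D^{2}u,x)=f(x) & \text{a.e. in }B_{1}\cap\Omega,\\
|D^{2}u|\le K & \text{a.e. in }B_{1}\setminus\Omega
\end{cases}
\]
belong to $C^{1,1}(B_{1/2})$ when $F$ is uniformly elliptic and convex or concave, and the data are H\"older continuous. The error produced by $B_1\setminus\Omega$ is absorbed pointwise into the ellipticity, and the theorem follows by iterating one inequality. No BMO, $W^{2,p}$ or Schauder estimate is used, and the measure of $B_1\setminus\Omega$ is never estimated. The argument also covers Dini data and parabolic equations.
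\end{abstract}

\section{Introduction}

In the classical obstacle problem, the height of a membrane above an obstacle is a nonnegative solution of $\Delta u=f\chi_{\{u>0\}}$. The Hessian jumps across the free boundary, so $C^{1,1}$ is the best regularity one can expect, and the sign of $u$ makes it accessible through the Harnack inequality. Problems from potential theory and superconductivity lead instead to
\begin{equation}\label{eq:lap}
\Delta u=f\chi_{\Omega}\quad\text{in }B_1,
\end{equation}
with $\Omega=\{u\ne0\}$ or $\Omega=\{\nabla u\neq0\}$ and no sign condition. For Lipschitz $f$, the Hessian bound then comes from monotonicity formulas, see \cite{PSU}. Andersson, Lindgren and Shahgholian \cite{ALS} treated $\Omega=\{u\neq0\}$ without such formulas, assuming only that the Newtonian potential of $f$ is $C^{1,1}$.

Figalli and Shahgholian \cite{FS} extended the method of \cite{ALS} to the equation $F(D^2u)=1$ in $\Omega$, keeping only a Hessian bound outside $\Omega$. Indrei and Minne \cite{IM} then allowed dependence on $x$ and proved interior $C^{1,1}$ regularity for
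\begin{equation}\label{eq:main}
\begin{cases}
F(D^{2}u,x)=f(x) & \text{a.e. in }B_{1}\cap\Omega,\\
|D^{2}u|\le K & \text{a.e. in }B_{1}\setminus\Omega.
\end{cases}
\end{equation}
The proofs in \cite{FS,IM} have three stages. First, the BMO estimate of \cite{CH} provides a matrix that approximates $D^2u$ at each scale. Next, an auxiliary Dirichlet problem and $W^{2,p}$ estimates show that the density of $B_1\setminus\Omega$ decays while this matrix is large. Finally, the decay is inserted into the pointwise $C^{2,\alpha}$ theorem of \cite{Caf}. The boundary estimate in \cite{AMP} follows the same plan. De Philippis, Hirsch and Nahon \cite{DHN} recently gave a concise abstract $L^2$ argument for Bernoulli problems, which also consists of a BMO bound followed by a density decay.

The purpose of this note is to prove the theorem of Indrei and Minne \cite[Theorem 2.1]{IM} without these three stages, see Theorem \ref{c11}. The idea is as follows. Suppose that $u$ is within $\eps r^2$ of a quadratic polynomial with Hessian $A$ in a ball of radius $r$. Outside $\Omega$ the equation fails by a bounded amount, while $|D^2u-A|\ge|A|-K$. Hence, for any fixed $\eta>0$, the failure is at most
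\[
\eta\,\big(\eps+|D^2u-A|\big)
\]
as soon as \emph{the sum} $\eps+|A|$ is large. An error of this form only perturbs the ellipticity constants, so the usual compactness argument halves $\eps$ at the next scale and moves $A$ by at most $N\eps$, with $N$ universal. Thus $|A|+2N\eps$ cannot increase once it is large, apart from a summable contribution of the variable coefficients. This bounds the Hessian.

The principle that a large quadratic part makes the complement of $\Omega$ negligible comes from \cite{ALS,FS}, where it is expressed in terms of measure. The compactness argument in Lemma \ref{lem:approx} is Caffarelli's \cite{Caf}, \cite[Chapter 8]{CC}. Related ideas appear in Savin's small perturbation theorem \cite{S} and, at the level of gradients, in the dichotomy of De Silva and Savin \cite{DS} for two-phase problems. Problem \eqref{eq:main} is viewed as an equation holding where the Hessian is large in \cite{AV}, which concerns H\"older estimates for $u$. What we add is the pointwise absorption above and the resulting inequality of Lemma \ref{lem:step}.

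The proof is given in \S\ref{sec:c11}, and \S\ref{sec:para} adapts it to parabolic equations. We do not revisit the regularity of the free boundary, for which see \cite[\S3]{IM}.

\subsection{Setup}\label{setup}

Let $\mathcal S$ be the space of symmetric $n\times n$ matrices, with the operator norm $|\cdot|$. We call $G:\mathcal S\to\mathbb R$ \emph{$(\lambda,\Lambda)$-elliptic}, where $0<\lambda\le\Lambda$, if
\[
\lambda\tr P\le G(M+P)-G(M)\le\Lambda\tr P\qquad\text{for all }M,P\in\mathcal S,\ P\ge0 .
\]
This is equivalent to the formulation with Pucci operators in \cite{IM}, and it implies that $G$ is Lipschitz with constant $n\Lambda$. We do not require $G(0)=0$.

The set $\Omega$ need only be measurable. The hypotheses on $F$ are those of \cite{IM}, and they are imposed for $x,y\in B_1\cap\Omega$ and $M\in\mathcal S$.
\begin{description}
\item[(H1)] $F(0,x)=0$.
\item[(H2)] $F(\cdot,x)$ is $(\lambda_0,\lambda_1)$-elliptic.
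\item[(H3)] $F(\cdot,x)$ is convex or concave.
\item[(H4)] $|F(M,x)-F(M,y)|\le L|M||x-y|^\alpha$, where $L\ge0$ and $\alpha\in(0,1]$.
\end{description}
Decreasing $\alpha$ if necessary, we use the same exponent for $f$, and we write $\|f\|_{C^\alpha}=\|f\|_{L^\infty}+[f]_\alpha$. Functions in $W^{2,n}(B_1)$ are identified with their representatives in $C(\overline B_1)$.

We use four classical facts about operators that do not depend on $x$. In them, all operators are $(\lambda,\Lambda)$-elliptic, and $C>0$ and $\gamma\in(0,1)$ depend only on $n,\lambda,\Lambda$. Recall that $G(D^2v)\ge0$ in the viscosity sense if $G(D^2\varphi(x))\ge0$ whenever $\varphi\in C^2$ and $v-\varphi$ has a local maximum at $x$. The reverse inequality is defined with minima.
\begin{description}
\item[(T1)] \emph{Bony's maximum principle} \cite{L}, \cite[\S2]{CCKS}. If $v\in W^{2,n}(B_1)$ and $G(D^2v)\ge0$ (or $\le0$) a.e., then the same inequality holds in the viscosity sense.
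\item[(T2)] \emph{Krylov--Safonov} \cite[Proposition 4.10]{CC}. If $v\in C(B_1)$ satisfies $G^+(D^2v)\ge0\ge G^-(D^2v)$ in the viscosity sense, then for $0<s<1$,
\[
\|v\|_{C^\gamma(\overline B_s)}\le C(s)\big(\|v\|_{L^\infty(B_1)}+|G^+(0)|+|G^-(0)|\big).
\]
\item[(T3)] \emph{Stability} \cite[Proposition 2.9]{CC}. If $G_j\to G$ and $v_j\to v$ locally uniformly, and $G_j(D^2v_j)\ge0$ (or $\le0$) in the viscosity sense, then the same holds for $G$ and $v$.
\item[(T4)] \emph{Evans--Krylov} \cite[Theorem 6.6]{CC}. If $G$ is convex or concave and $h$ is a viscosity solution of $G(D^2h)=0$ in $B_1$, then
\[
\|h\|_{C^{2,\gamma}(\overline B_{1/2})}\le C\big(\|h\|_{L^\infty(B_1)}+|G(0)|\big).
\]
\end{description}

\section{\texorpdfstring{$C^{1,1}$}{C1,1} regularity}\label{sec:c11}

\begin{thm}\label{c11}
Suppose that $F$ satisfies {\rm(H1)--(H4)}, that $f\in C^\alpha(B_1)$, and that $u\in W^{2,n}(B_1)$ solves \eqref{eq:main} with $K\ge0$. Then
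\[
\|D^2u\|_{L^\infty(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\|f\|_{C^\alpha(B_1)}+K\big),
\]
where $C$ depends only on $n,\lambda_0,\lambda_1,\alpha$ and $L$.
\end{thm}

\begin{rem}
Since $\|u\|_{L^\infty(B_1)}\le C(n)\|u\|_{W^{2,n}(B_1)}$, this contains \cite[Theorem 2.1]{IM}. That statement leaves implicit the dependence on $K,L,\alpha$ and $[f]_\alpha$, all of which enter its proof. A bound without $[f]_\alpha$ fails already for the Laplacian and $\Omega=B_1$, as one sees by mollifying $x_1x_2\log|x|$.
\end{rem}

The Hessian bound of \cite{ALS} is a special case.

\begin{cor}
If $u\in W^{2,n}(B_1)$ solves \eqref{eq:lap} with $\Omega=\{u\ne0\}$, and $f=\Delta w$ for some $w\in C^{1,1}(\overline B_1)$, then $u\in C^{1,1}(B_{1/2})$.
\end{cor}

\begin{proof}
Since $D^2u=0$ a.e. on $\{u=0\}$, the function $u-w$ solves \eqref{eq:main} with $F=\tr$, zero right-hand side, and $K=\|D^2w\|_{L^\infty(B_1)}$.
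\end{proof}

\noindent\textbf{Standing assumptions.} Let $F,f,u$ be as in Theorem \ref{c11} and fix $x_0\in B_{1/2}\cap\Omega$. Put
\[
\kappa:=K+\|f\|_{C^\alpha(B_1)},\qquad \omega(r):=(1+L)r^\alpha,\qquad \Phi(M):=F(M,x_0)-f(x_0).
\]
For a.e. $x\in B_1\cap\Omega$ we have $\Phi(D^2u)=F(D^2u,x_0)-F(D^2u,x)+f(x)-f(x_0)$. Hence, for $0<r\le1/2$, (H4) gives the first of the following bounds, and (H1)--(H2) give the second:
\begin{align}
|\Phi(D^2u)|&\le\omega(r)(\kappa+|D^2u|)&&\text{a.e. in }B_r(x_0)\cap\Omega,\label{eq:in}\\
|\Phi(D^2u)|&\le(1+n\lambda_1)\kappa,\quad|D^2u|\le\kappa&&\text{a.e. in }B_r(x_0)\setminus\Omega.\label{eq:out}
\end{align}
A \emph{quadratic} will mean a polynomial of degree at most two.

\medskip

The first lemma does not involve the free boundary.

\begin{lem}\label{lem:approx}
There are $\eta,\rho\in(0,1/2)$ and $N\ge1$, depending only on $n,\lambda_0,\lambda_1$, with the following property. Let $G$ be $(\lambda_0,\lambda_1)$-elliptic and convex or concave, and let $v\in W^{2,n}(B_1)$ satisfy
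\[
|v|\le1,\qquad|G(D^2v)|\le\eta\,(1+|D^2v|)\qquad\text{a.e. in }B_1.
\]
Then there is a quadratic $q$ with $|D^2q|\le N$ and $\|v-q\|_{L^\infty(B_\rho)}\le\rho^2/2$.
\end{lem}

\begin{proof}
We only consider $\eta<\min\{1,\lambda_0\}/2$. Since $\big||M+P|-|M|\big|\le\tr P$ for $P\ge0$, the operators
\[
G^\pm(M):=G(M)\pm\eta(1+|M|)
\]
are $(\lambda_0/2,2\lambda_1)$-elliptic. By (T1), $G^+(D^2v)\ge0\ge G^-(D^2v)$ in the viscosity sense. As $|v|\le1$, the function $v-3|x|^2$ has an interior maximum and $v+3|x|^2$ has an interior minimum. Thus $G^+(6\iid)\ge0\ge G^-(-6\iid)$, which gives
\[
|G(0)|\le C_0:=7+6n\lambda_1 .
\]

By (T4) there is $N=N(n,\lambda_0,\lambda_1)\ge1$ with the following property. If $\bar G$ is $(\lambda_0,\lambda_1)$-elliptic and convex or concave, $|\bar G(0)|\le C_0$, and $h$ is a viscosity solution of $\bar G(D^2h)=0$ in $B_1$ with $|h|\le1$, then the second order Taylor polynomial $q$ of $h$ at $0$ satisfies
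\begin{equation}\label{eq:taylor}
|D^2q|\le N,\qquad|h-q|\le N|x|^{2+\gamma}\quad\text{in }B_{1/2}.
\end{equation}
Fix $\rho\in(0,1/2)$ with $N\rho^\gamma\le1/4$.

Suppose that no $\eta$ works for these $N$ and $\rho$, and take counterexamples $G_j,v_j$ with $\eta_j\to0$. The $G_j$ are uniformly Lipschitz with $|G_j(0)|\le C_0$, and the $v_j$ are locally equicontinuous by (T2). Along a subsequence, $G_j\to\bar G$ and $v_j\to h$ locally uniformly, where $\bar G$ is $(\lambda_0,\lambda_1)$-elliptic and convex or concave, $|\bar G(0)|\le C_0$, and $|h|\le1$. Both $G_j^+$ and $G_j^-$ converge locally uniformly to $\bar G$, so $\bar G(D^2h)=0$ by (T3). With $q$ as in \eqref{eq:taylor}, we get $\|v_j-q\|_{L^\infty(B_\rho)}\le\rho^2/4+o(1)$, a contradiction.
\end{proof}

With these $\eta,\rho,N$, define for $0<r\le1/2$
\begin{equation}\label{eq:E}
E(r):=\inf_{p\text{ quadratic}}\Big\{|D^2p|+\frac{2N}{r^2}\,\|u-p\|_{L^\infty(B_r(x_0))}\Big\}.
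\end{equation}
The second lemma says that $E$ is almost monotone above a fixed level.

\begin{lem}\label{lem:step}
Let $a:=4N/\eta$ and $b:=2N\big(1+(1+n\lambda_1)/\eta\big)$. If $0<r\le1/2$ and $\omega(r)\le\eta$, then
\[
E(\rho r)\le\big(1+a\,\omega(r)\big)\max\{E(r),b\kappa\}.
\]
\end{lem}

\begin{proof}
Let $T>\max\{E(r),b\kappa\}$. Choose a quadratic $p$, with Hessian $A$, such that $|A|+2Nr^{-2}\|u-p\|_{L^\infty(B_r(x_0))}\le T$, and define $\eps$ by
\begin{equation}\label{eq:eps}
|A|+2N\eps=\big(1+a\,\omega(r)\big)T.
\end{equation}
The choice of $p$, the bound $|A|\le T$, and the bound $2N(\eps+|A|)\ge T\ge b\kappa$ give, respectively,
\begin{gather}
\|u-p\|_{L^\infty(B_r(x_0))}\le\eps r^2,\label{eq:i}\\
\eta\eps\ge2\omega(r)T>0,\label{eq:ii}\\
\eta(\eps+|A|-\kappa)\ge(1+n\lambda_1)\kappa.\label{eq:iii}
\end{gather}
We claim that
\begin{equation}\label{eq:key}
|\Phi(D^2u)|\le\eta\big(\eps+|D^2u-A|\big)\qquad\text{a.e. in }B_r(x_0).
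\end{equation}
In $\Omega$, we use \eqref{eq:in}, the inequality $\kappa+|A|\le2T$, and \eqref{eq:ii} to get
\[
|\Phi(D^2u)|\le\omega(r)(\kappa+|A|)+\omega(r)|D^2u-A|\le\eta\eps+\eta|D^2u-A|.
\]
Outside $\Omega$, \eqref{eq:out} and \eqref{eq:iii} give
\[
|\Phi(D^2u)|\le(1+n\lambda_1)\kappa\le\eta(\eps+|A|-\kappa)\le\eta\big(\eps+|D^2u-A|\big).
\]
This proves the claim.

By (H2), (H3), \eqref{eq:i} and \eqref{eq:key}, Lemma \ref{lem:approx} applies to
\[
v(y):=\frac{(u-p)(x_0+ry)}{\eps r^2},\qquad G(M):=\frac{\Phi(A+\eps M)}{\eps}.
\]
Let $q$ be the quadratic it provides, and set $\tilde p(x):=p(x)+\eps r^2q\big((x-x_0)/r\big)$. Then $|D^2\tilde p|\le|A|+N\eps$ and $|u-\tilde p|\le\frac\eps2(\rho r)^2$ in $B_{\rho r}(x_0)$. Therefore, by \eqref{eq:eps},
\[
E(\rho r)\le|A|+N\eps+2N\cdot\frac\eps2=\big(1+a\,\omega(r)\big)T.
\]
Now let $T$ decrease to $\max\{E(r),b\kappa\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{c11}]
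Since $|D^2u|\le K$ a.e. outside $\Omega$, it suffices to bound $|D^2u(x_0)|$ when $x_0\in B_{1/2}\cap\Omega$ is a Lebesgue point of $D^2u$. Let $r_0$ be the largest number in $(0,1/2]$ with $\omega(r_0)\le\eta$, and let $r_k:=\rho^kr_0$. Taking $p=0$ in \eqref{eq:E} gives $E(r_0)\le2Nr_0^{-2}\|u\|_{L^\infty(B_1)}$. Iterating Lemma \ref{lem:step}, we obtain for every $k$
\[
E(r_k)\le\exp\Big(a\sum_{j\ge0}\omega(r_j)\Big)\max\{E(r_0),b\kappa\}\le C\big(\|u\|_{L^\infty(B_1)}+\kappa\big).
\]
Fix $\phi\in C_c^\infty(B_1)$ with $\int\phi=1$. For every quadratic $p$, two integrations by parts give
\[
\int D^2u(x_0+r_ky)\,\phi(y)\,dy=D^2p+\frac1{r_k^2}\int(u-p)(x_0+r_ky)\,D^2\phi(y)\,dy.
\]
Hence the left-hand side has norm at most $C(n)E(r_k)$. It tends to $D^2u(x_0)$ as $k\to\infty$, and the theorem follows.
\end{proof}

\begin{rem}
H\"older continuity was used only to obtain \eqref{eq:in} and the convergence of $\sum_j\omega(r_j)$. Let $\omega$ be any positive nondecreasing function with $\int_0^1\omega(s)\,ds/s<\infty$. In place of (H4) and $f\in C^\alpha$, assume that
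\[
|F(M,x)-F(M,y)|+|f(x)-f(y)|\le\omega(|x-y|)(\kappa+|M|)
\]
for some $\kappa\ge K+\|f\|_{L^\infty}$. The same proof then gives $\|D^2u\|_{L^\infty(B_{1/2})}\le C(\|u\|_{L^\infty(B_1)}+\kappa)$, with $C=C(n,\lambda_0,\lambda_1,\omega)$.
\end{rem}

\section{Parabolic case}\label{sec:para}

Write $X=(x,t)$, $Q_r(X):=B_r(x)\times(t-r^2,t)$ and $Q_r:=Q_r(0)$. In (H4) and in the definition of $C^\alpha$ we now use the distance $\max\{|x-y|,|t-s|^{1/2}\}$. Consider
\begin{equation}\label{eq:para}
\begin{cases}
F(D^2u,X)-\partial_tu=f(X)&\text{a.e. in }Q_1\cap\Omega,\\
|D^2u|+|\partial_tu|\le K&\text{a.e. in }Q_1\setminus\Omega.
\end{cases}
\end{equation}
Problems of this kind are studied in \cite{FSp} and \cite[\S4]{IM}. Our formulation differs from \cite[Theorem 4.1]{IM} in two respects. We work in the class $W^{2,1}_{n+1}$ of the parabolic maximum principle, rather than with exponent $n$. We also include $\partial_tu$ in the bound outside $\Omega$, as is necessary when $\Omega=\emptyset$ and $u=u(t)$.

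\begin{thm}\label{thm:para}
Suppose that $F$ satisfies {\rm(H1)--(H4)}, that $f\in C^\alpha(Q_1)$, and that $u\in W^{2,1}_{n+1}(Q_1)$ solves \eqref{eq:para}. Then, with $C=C(n,\lambda_0,\lambda_1,\alpha,L)$,
\[
|D^2u|+|\partial_tu|\le C\big(\|u\|_{L^\infty(Q_1)}+\|f\|_{C^\alpha(Q_1)}+K\big)\qquad\text{a.e. in }Q_{1/2}.
\]
\end{thm}

\begin{proof}
Facts (T1)--(T4) hold for $G(D^2v)-\partial_tv$, with $W^{2,1}_{n+1}$ in place of $W^{2,n}$, cylinders in place of balls, and parabolic H\"older norms; see \cite{CKS} for (T1) and \cite{W} for the others. A quadratic now means a function $p_0(x)+\tau t$ with $\deg p_0\le2$ and $\tau\in\mathbb R$.

Lemma \ref{lem:approx} holds under the hypothesis $|G(D^2v)-\partial_tv|\le\eta(1+|D^2v|)$ in $Q_1$. The only change in its proof is that $|G(0)|$ is bounded by means of the test functions $\pm\big(3|x|^2+12(t+\frac12)^2\big)$.

Fix $X_0=(x_0,t_0)\in Q_{1/2}\cap\Omega$, and let $\Phi(M):=F(M,X_0)-f(X_0)$. Define $E$ by \eqref{eq:E} with $Q_r(X_0)$ in place of $B_r(x_0)$, so that only the spatial Hessian of $p$ is counted. The bounds \eqref{eq:in} and \eqref{eq:out} hold with $\Phi(D^2u)-\partial_tu$ in place of $\Phi(D^2u)$, and hence so does \eqref{eq:key}. Lemma \ref{lem:step} follows as before, with
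\[
v(y,s):=\frac{(u-p)(x_0+ry,t_0+r^2s)}{\eps r^2},\qquad G(M):=\frac{\Phi(A+\eps M)-\partial_tp}{\eps}.
\]
Iterating and testing with $\phi\in C_c^\infty(Q_1)$ bounds $|D^2u(X_0)|$ whenever $X_0$ is a Lebesgue point of $D^2u$ with respect to the cylinders $Q_r(X_0)$. Almost every point has this property. Finally, $|\partial_tu|\le n\lambda_1|D^2u|+|f|$ a.e. in $Q_1\cap\Omega$ by the equation.
\end{proof}

\end{document}
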